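\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\lapl}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\planted}{\mathcal{G}_{n,p,q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\avgW}{\overline{W}}
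\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\textsc{Averaging}}
\newcommand{\vote}{\textsc{Vote-Labeling}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Average, then vote:\\ Exact opportunistic community detection in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the anonymous nodes of a graph can communicate only along one uniformly random edge per round. Becchetti et al.\ showed that, on a regular graph with two communities, pairwise averaging lets all but a small fraction of the nodes find their community. We study the following variant: \emph{the nodes start from random values that sum to zero, run lazy averaging, and each outputs the sign that its value has had most often.} We prove that, on every clustered regular graph with spectral gap $g=\lambda_3-\lambda_2>0$, this labels \emph{all} nodes correctly within $\bigO(g^{-2}\,n\log n)$ rounds, with high probability, however sparse or dense the cut is. For constant $g$ this is optimal.

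The analysis does not require regularity. In the stochastic block model $\planted$ with $n(p-q)^2\ge C(p+q)\log n$ and $q\ge p/n$, it gives exact reconstruction in $\bigO\big((\frac{p+q}{p-q})^2\,n\log n\big)$ rounds, and we prove a matching lower bound. For logarithmic degrees, $\bigO(n\log n)$ rounds suffice everywhere above the information-theoretic threshold. The main tool is a quadratic Lyapunov function attached to a single node. It turns second moment estimates into an exponential tail bound on the time that the node spends with the wrong sign.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ nodes and $m$ edges, in which every node stores a real number. In each round a uniformly random edge is activated, and its endpoints move their numbers toward each other. This process belongs to the \emph{opportunistic} model of communication, a graph version of population protocols~\cite{AAER07}. Nodes have no identifiers and no common clock, and a node acts only when one of its edges is active.

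When $G$ consists of two well-connected communities, the values equalize faster inside the communities than across the cut. Becchetti, Clementi, Manurangsi, Natale, Pasquale, Raghavendra and Trevisan~\cite{BCM18} turned this effect into protocols for community detection on regular graphs. Their protocols achieve \emph{weak} reconstruction: some nodes may be mislabeled. Mallmann-Trenn, Musco and Musco~\cite{MMM18} later obtained \emph{exact} reconstruction in the stochastic block model, using several synchronized phases and a larger polylogarithmic number of activations per node. The evident lower bound is only $\Omega(n\log n)$ rounds, the time needed to activate every node once. This leaves the following questions.

\medskip\noindent
\emph{Can every node of a clustered graph find its community?} Can this be done \emph{in $\bigO(n\log n)$ rounds, without a clock}? And \emph{does the graph have to be regular}?

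\medskip
The obstacle is that averaging with a constant weight stays noisy. A node that happens to meet several members of the other community in a row takes the wrong sign, so one cannot expect a round in which all nodes are right. We show that, with high probability, no node is wrong for a large share of the time. A node can therefore find its community by a majority vote over its own history.

\subsection{Our results}

Below, $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$ are the eigenvalues of the Laplacian of $G$ divided by the average degree, and $g=\lambda_3-\lambda_2$. The \emph{work} of a node is its number of activations.

\medskip\noindent\textbf{Second moment analysis at a single node.}
Start lazy averaging from a zero-sum vector that is correlated with the second eigenvector $\ff$. Theorem~\ref{thm:local} bounds the number of rounds in which a given node deviates from the value suggested by $\ff$. The bound fails with probability $n^{-3}$, so it can be applied to all nodes at once. It holds on any connected graph with $g>0$.

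\medskip\noindent\textbf{Distributed community detection.}
Our main result, Theorem~\ref{thm:main}, states that Protocol \vote{} computes the sign of every entry of $\ff$ that is not too close to zero. It has the following consequences.
\begin{itemize}
\item On every clustered regular graph with $g>0$, the protocol achieves exact reconstruction with high probability in $\bigO(\lambda_3g^{-2}\,n\log n)$ rounds (Corollary~\ref{cor:regular}). For constant $g$, the work is $\bigO(\log n)$ and messages of $\bigO(\log n)$ bits suffice.
\item On almost-regular graphs with a sparse cut of $m_{1,2}$ edges and constant $g$, it mislabels only an $\bigO(m_{1,2}/m)$ fraction of the nodes (Corollary~\ref{cor:almost}).
\item On $\planted$ it achieves exact reconstruction in $\bigO\big((\frac{p+q}{p-q})^2n\log n\big)$ rounds if $n(p-q)^2\ge C_0(p+q)\log n$ and $q\ge p/n$. If $p=\alpha\log n/n$ and $q=\beta\log n/n$, it does so in $\bigO(n\log n)$ rounds whenever $\sqrt\alpha-\sqrt\beta>\sqrt2$ (Corollary~\ref{cor:sbm}). For $\sqrt\alpha-\sqrt\beta<\sqrt2$, exact reconstruction is impossible even for an algorithm that sees all of $G$~\cite{ABH16}.
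\end{itemize}

\noindent\textbf{Lower bounds.}
Exact reconstruction takes $\Omega(n\log n)$ rounds on every graph, and $\Omega\big((\frac{p+q}{p-q})^2n\log n\big)$ rounds on $\planted$ (Theorem~\ref{thm:lower}). Thus our bound for regular graphs is optimal for constant $g$, and our bound for $\planted$ is optimal throughout its range. We do not prove that the dependence on $g$ is optimal within the class of regular graphs, and we treat two communities only.

\subsection{Comparison to previous work}

For clustered regular graphs with constant $g$, the main reconstruction theorem of~\cite{BCM18} (Theorem~5.3 of the arXiv version) mislabels an $\eps$ fraction of the nodes and succeeds with probability $1-\eps$. It takes $\bigO_\eps(n\log n+n/\lambda_2)$ rounds. Reaching high probability costs $\bigO_\eps(n\log^2n+n\log n/\lambda_2)$ rounds, and the $\eps$ fraction of errors remains. For very sparse cuts, a second protocol there computes a community-sensitive labeling, again with outliers, in $\bigO(n\log^2n)$ rounds. Corollary~\ref{cor:regular} removes the errors, the extra logarithm and the dependence on $1/\lambda_2$, under the same hypothesis on $G$. For almost-regular graphs, \cite{BCM18} analyzes only the expected values, whereas Corollary~\ref{cor:almost} concerns the actual execution.

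The closest later work is~\cite{MMM18}, which runs Oja's algorithm in the gossip model. On $\planted$, and on a weighted complete version of it, this mislabels an $\eps$ fraction of the nodes with work $\widetilde\bigO(\eps^{-3}\varrho^{-2})$, where $\varrho=\min\{q,p-q\}/(p+q)$. A cleanup phase designed for these two models then gives exact reconstruction. With the parameters stated there, the eigenvector routine has work of order $\log^4n$ when the gaps are constant. Its cost is polynomial in the inverse failure probability, and nodes must switch phases simultaneously. Our protocol needs no synchronization, has optimal work, and is also exact on worst-case clustered regular graphs. On the other hand, \cite{MMM18} approximates several eigenvectors in $\ell_2$, which we do not attempt.

Exact reconstruction on clustered regular graphs was known in the synchronous model, where each node hears from all its neighbors in every round~\cite{BCN17}. Xing and Johansson~\cite{XJ23} obtain almost exact recovery by clustering transient or time-averaged states of a gossip process with stubborn agents. Work on the averaging process itself, such as~\cite{AL12,CQS26,YZ26}, is concerned mainly with its convergence to the global mean.

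Several of our ingredients have precedents. Lazy averaging, the decomposition of the state along $\ff$, and one-step estimates for the two components in the regular case come from~\cite{BCM18}. Zero-mean starting vectors are used in synchronous computations of $\ff$~\cite{BM13}, and pairwise cancelling noise is used in private gossip~\cite{DBR18}. Lyapunov equations for second moments are standard in stochastic control~\cite{CFM05}. Deriving occupation-time bounds from a drift condition goes back to Hajek~\cite{Haj82}. Our trace estimate is related to the local divergence bounds of load balancing~\cite{SS12}. For the entries of $\ff$ in $\planted$ we rely on the leave-one-out method~\cite{AFWZ20} and on results of Deng, Ling and Strohmer~\cite{DLS21}. What is new here is the protocol and its node-by-node analysis.

\subsection{Roadmap of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:local} analyzes the averaging process at a single node, and Section~\ref{sec:protocol} presents the protocol and the main theorem. Section~\ref{sec:graphs} applies it to clustered graphs, and Section~\ref{sec:lower} gives the lower bounds. Complete proofs are in the appendix.

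\section{Preliminaries}\label{sec:prelim}

The active edges $e_1,e_2,\dots$ are independent and uniform in $E$. All nodes start in the same state, run the same program and have private randomness. Logarithms are natural, and ``with high probability'' (w.h.p.) means with probability $1-n^{-\Omega(1)}$.

Orient each edge $e=\{u,v\}$ arbitrarily and put $\bb_e=\bone_u-\bone_v$, $L_e=\bb_e\bb_e^\top$ and $\nabla_e\bx=\langle\bb_e,\bx\rangle$. The process \avg$(\delta)$ of~\cite{BCM18} is
\[
\bx^{(t)}=W_t\,\bx^{(t-1)},\qquad W_t=I-\delta L_{e_t}.
\]
In words, each active endpoint moves a $\delta$ fraction of the way toward the other. The matrices $W_t$ are symmetric and doubly stochastic.

Let $L=D-A=\sum_eL_e$ be the Laplacian, $\bar d=2m/n$ the average degree, and $\lapl=L/\bar d$. For regular graphs, $\lapl$ is the normalized Laplacian. Unless stated otherwise, $G$ is connected, $n\ge3$, and the eigenvalues of $\lapl$ satisfy $\lambda_2<\lambda_3$. Let $\ff$ be an eigenvector for $\lambda_2$ with $\|\ff\|^2=n$. We use the parameters
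\[
g=\lambda_3-\lambda_2,\qquad \theta=\frac g{\lambda_3},\qquad
\Gamma=\max_{e\in E}|\nabla_e\ff|,\qquad
\Delta=\frac{d_{\max}}{d_{\min}},\qquad
\omega=\min_{\emptyset\ne S\subsetneq V}\frac{|E(S,V\setminus S)|}{\bar d}.
\]
Note that $\theta\le1$ and $\omega\le1$. In each round, node $u$ is active with probability $\pi_u=d_u/m\in[\frac2{\Delta n},\frac{2\Delta}n]$.

A partition $(V_1,V_2)$ is \emph{balanced} if $|V_1|=|V_2|$. Its indicator is $\bchi=\bone_{V_1}-\bone_{V_2}$, and $m_{1,2}=|E(V_1,V_2)|$.

\begin{definition}[Clustered regular graphs~\cite{BCM18}]
For integers $b\ge1$ and $d>2b$, a $d$-regular graph with a balanced partition is \emph{$(n,d,b)$-clustered regular} if each node has exactly $b$ neighbors on the other side.
\end{definition}

In such a graph $\lapl\bchi=(2b/d)\bchi$. So if $\lambda_3>2b/d$, then $\lambda_2=2b/d$ and we may take $\ff=\bchi$. The \emph{stochastic block model} $\planted$ has a balanced partition and independent edges, present with probability $p$ inside a community and $q<p$ across.

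\begin{definition}[Reconstruction]
A labeling $V\to\{\pm1\}$ is an \emph{exact reconstruction} if it equals $\bchi$ or $-\bchi$. It is an \emph{$\eps$-weak reconstruction} if it agrees with one of these two vectors on all but an $\eps$ fraction of each community.
\end{definition}

\section{Second Moment Analysis at a Single Node}\label{sec:local}

In one round of \avg$(\delta)$, the expected component along $\ff$ is multiplied by $\rho$, where
\[
\rho=1-\frac{2\delta\lambda_2}n,\qquad\text{and we also set}\qquad\gamma=\frac{2\delta g}n .
\]
For a state $\bx^{(t)}\perp\bone$ we factor out this decay and write
\begin{equation}\label{eq:decomp}
\by^{(t)}=\rho^{-t}\bx^{(t)}=a_t\,\ff+\bz^{(t)},\qquad \bz^{(t)}\perp\bone,\ff .
\end{equation}

\begin{definition}[Aligned states]
A vector $a\ff+\bz$ with $\bz\perp\bone,\ff$ is \emph{aligned} if $a\neq0$ and $\|\bz\|^2\le na^2$.
\end{definition}

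\begin{theorem}[Time spent far from the signal]\label{thm:local}
Let $0<\delta\le\theta/12$. There are numbers $\sigma_u\ge0$, for $u\in V$, depending only on $G$ and $\delta$, such that
\begin{equation}\label{eq:sigma}
\max_u\sigma_u^2\le\frac{4\delta\Gamma^2}\theta,\qquad
\frac1n\sum_u\sigma_u^2\le\frac{8\delta\lambda_2}g,
\end{equation}
and the following holds. Run \avg$(\delta)$ from an aligned state, and let $\zeta$ be the first time $t$ with $|a_t-a_0|>|a_0|/2$. Then, for every $t$:
\begin{enumerate}
\item[(i)] $\displaystyle\Pr[\zeta\le t]\le\phi(t):=\frac{\Gamma^2}n\Big(1+\frac{44\,\delta^2\lambda_2\,t}n\Big)$.
\item[(ii)] Let $\eps\in(0,1]$ and $|\ff_u|\ge\max\{\eps,24\sigma_u\}$. Call a time $s$ \emph{bad for $u$} if $s<\zeta$ and $|\bz^{(s)}_u|\ge|a_0\ff_u|/4$. Then the number $N_t$ of times $s<t$ that are bad for $u$ satisfies
\[
\Pr\Big[N_t>\frac t{16}+\frac{10\log(n/\eps)}\gamma\Big]\le n^{-3}.
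\]
\end{enumerate}
\end{theorem}

If $s<\zeta$ is not bad for $u$, then $\sgn\bx_u^{(s)}=\sgn(a_0\ff_u)$ by~\eqref{eq:decomp}.

\subsection*{Proof of Theorem~\ref{thm:local}: An overview}

Part (i) holds because $a_t$ is a martingale with small variance. For part (ii), the norm $\|\bz^{(t)}\|^2$ is too coarse, since it cannot tell whether the error keeps returning to the same node. We replace it by a quadratic form $\Phi_u(\bz)=\bz^\top Q_u\bz$, which bounds the total squared error that the present $\bz$ will cause at $u$ in the future. By construction it satisfies the drift inequality
\[
\E\big[\Phi_u(\bz^{(t+1)})\mid\bx^{(t)}\big]\le(1-\gamma)\,\Phi_u(\bz^{(t)})-\rho^{-2}\big((\bz_u^{(t)})^2-\sigma_u^2a_t^2\big).
\]
After adding a suitable constant to $\Phi_u$, each bad time shrinks it in expectation by a factor $e^{-15\gamma/16}$. Any other time inflates it by at most $e^{\gamma/16}$. Since the shifted function is bounded below, too many bad times are exponentially unlikely. The bounds~\eqref{eq:sigma} come from a single matrix inequality, which holds on every graph. The details are in Appendix~\ref{app:local}.

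\section{The \vote{} Protocol}\label{sec:protocol}

Theorem~\ref{thm:local} needs a state whose entries sum to zero. The nodes create one by passing random amounts across their first few active edges, so that one endpoint gains what the other loses.

\begin{framed}
\noindent\vote$(\delta,K,R)$, at an endpoint $u$ of the active edge $\{u,v\}$.\\
Initially the value $\bx_u$, the counter $c_u$ and the tally $s_u$ are $0$.
\begin{description}
\item[Voting:] Increase $c_u$ by one. If $c_u\le R$, add $\sgn(\bx_u)$ to $s_u$.
\item[Seeding:] If $c_u\le K$, draw $\xi_u$ uniformly from $[-1,1]$. Otherwise let $\xi_u=0$.
\item[Update:] Exchange $(\bx_u,\xi_u)$ for $(\bx_v,\xi_v)$ and set $\bx_u:=(1-\delta)\bx_u+\delta\bx_v+\xi_u-\xi_v$.
\item[Labeling:] If $c_u=R$, output the label $\sgn(s_u)$, breaking ties arbitrarily.
\end{description}
\end{framed}

A node keeps performing the update after it has output its label.

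\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be connected with $g>0$, let $\eps\in(0,1]$, and let $\delta>0$ and the integers $K,R$ satisfy
\[
\delta\le\frac\theta{12},\qquad K\ge\frac{18\Delta\log n}\omega,\qquad
R\ge C\Big(\frac{\Delta^2K}\theta+\frac{\Delta\log(nK/\eps)}{\delta g}\Big).
\]
Then, with probability at least $1-Cn^{-2}-C\Gamma^2(1+\delta^2\lambda_2\Delta R)/n$, in \vote$(\delta,K,R)$:
\begin{enumerate}
\item[(i)] all nodes output a label within $T=\lceil\Delta nR\rceil$ rounds, during which each has work $\bigO(\Delta^2R)$;
\item[(ii)] there is $s\in\{\pm1\}$ such that every node $u$ with $|\ff_u|\ge\max\{\eps,24\sigma_u\}$ outputs $s\cdot\sgn(\ff_u)$.
\end{enumerate}
Here the $\sigma_u$ are as in Theorem~\ref{thm:local}. In particular, if $\delta\le\eps^2\theta/(48\Gamma)^2$, then (ii) covers every node with $|\ff_u|\ge\eps$.
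\end{theorem}

The conditions on $\delta,K,R$ are inequalities. The nodes therefore need only bounds on the parameters of $G$, and a polynomial upper bound on $n$.

\begin{remark}[Finite precision]\label{rem:bits}
The guarantee is unchanged if the draws and the transfers $\delta(\bx_v-\bx_u)$ are rounded toward zero to multiples of $2^{-B}$, for a suitable $B=\bigO(\log(T/\eps)+\delta\lambda_2\Delta R)$. This is proved at the end of Appendix~\ref{app:main}.
\end{remark}

\subsection*{Proof of Theorem~\ref{thm:main}: An overview}

We first show that seeding leaves a signal: at a suitable time $T_2$, $|a_{T_2}|$ is at least an inverse polynomial in $n$. For this we run the process backward from $\ff$, and we find one draw that has a noticeable effect on $a_{T_2}$. Next, after seeding ends and as long as the state is not aligned, $\|\bz^{(t)}\|^2$ contracts in expectation. If this lasted until $T_2$, the signal could not be that large, so the state becomes aligned by time $T_2$. From then on Theorem~\ref{thm:local} applies. Finally, the active edge is independent of the current state, so a node votes at roughly a $\pi_u$ fraction of its bad times. These votes, together with those cast before alignment, form a minority. The full proof is in Appendix~\ref{app:main}.

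\section{Clustered Graphs}\label{sec:graphs}

The corollaries of this section are proved in Appendix~\ref{app:graphs}. In each of them the work per node is of the order of the number of rounds divided by $n$.

\subsection{Regular graphs with an arbitrary cut}

\begin{cor}\label{cor:regular}
Let $G$ be an $(n,d,b)$-clustered regular graph with $\lambda_3>2b/d$. With $\delta=10^{-4}\theta$ and suitable $K,R$, \vote{} achieves exact reconstruction in
\[
\bigO\Big(\frac{\lambda_3}{(\lambda_3-\lambda_2)^2}\;n\log n\Big)
\]
rounds, with probability $1-\bigO(\log n/n)$. If the nodes know only a lower bound $g_0\le g$ and a polynomial upper bound on $n$, the same holds with $\bigO(g_0^{-2}\,n\log n)$ rounds.
\end{cor}

Remark~1 of~\cite{BCM18} shows that the labeling rule used there needs $\Omega(nd/b)$ rounds, because a node must wait for its value to change. Starting from a zero-sum state avoids this wait.

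\subsection{Almost-regular graphs with a sparse cut}

The next class is the one in Theorem~3.1 of~\cite{BCM18}, with degrees within a constant factor of each other.

\begin{cor}\label{cor:almost}
Let $G$ be connected with $\Delta=\bigO(1)$ and a balanced partition with $m_{1,2}=o(m)$. Suppose that the third and second eigenvalues of $D^{-1/2}LD^{-1/2}$ differ by $\Omega(1)$. With suitable parameters, \vote{} achieves an $\bigO(m_{1,2}/m)$-weak reconstruction in $\bigO(n\log n+\log n/\lambda_2)$ rounds, with probability $1-n^{-1+o(1)}$.
\end{cor}

\subsection{The stochastic block model}

\begin{cor}\label{cor:sbm}
Let $G\sim\planted$ and $\vartheta=(p-q)/(p+q)$. With parameters depending only on $n,p,q$, \vote{} achieves exact reconstruction:
\begin{enumerate}
\item[(i)] in $\bigO(\vartheta^{-2}n\log n)$ rounds, with probability $1-\bigO(\log n/n)$, if $n(p-q)^2\ge C_0(p+q)\log n$ and $q\ge p/n$, where $C_0$ is an absolute constant;
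\item[(ii)] in $\bigO_{\alpha,\beta}(n\log n)$ rounds, with probability $1-o(1)$, if $p=\alpha\log n/n$ and $q=\beta\log n/n$ for constants $\alpha>\beta>0$ with $\sqrt\alpha-\sqrt\beta>\sqrt2$.
\end{enumerate}
\end{cor}

\section{Lower Bounds}\label{sec:lower}

The following bounds place no limit on memory or message size.

\begin{theorem}\label{thm:lower}
Consider any opportunistic protocol, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] On any graph with a balanced partition, the labels after $t\le\frac1{32}n\log n$ rounds are an exact reconstruction with probability $o(1)$.
\item[(ii)] Let $n(p-q)^2\ge(p+q)\log n$. If on $G\sim\planted$ the labels after $t$ rounds are an exact reconstruction with probability at least $1/2$, then $t=\Omega(\vartheta^{-2}n\log n)$.
\end{enumerate}
\end{theorem}

Part (i) is a coupon collector argument. Part (ii) applies Fano's inequality to the list of active edges. Both are proved in Appendix~\ref{app:lower}.

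\appendix
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Proofs for Section~\ref{sec:local}}\label{app:local}

Throughout, $e$ is a uniformly random edge and $0<\delta\le\theta/12$. Put
\[
\Lambda=\E L_e=\tfrac2n\lapl,\qquad \nu_i=\tfrac2n\lambda_i,\qquad \avgW=I-\delta\Lambda,\qquad r=\rho^2(1-\gamma).
\]
Since $L_e\preceq2I$, we have $\nu_i\le2$. Also $\rho=1-\delta\nu_2\ge5/6$ and $\gamma=\delta(\nu_3-\nu_2)=\delta\theta\nu_3\le1/6$, so $r\ge1/2$.

Let $\Pi$ be the orthogonal projection onto $\{\bone,\ff\}^\perp$. It commutes with $\Lambda$, and $\Lambda_\perp:=\Pi\Lambda\Pi\succeq\nu_3\Pi$. Let $\cS$ be the cone of positive semidefinite matrices $Q$ with $Q=\Pi Q\Pi$. Define the linear map
\[
\cT(Q)=\avgW Q\avgW+2\delta^2\,\E\big[(\bb_e^\top Q\bb_e)\,\Pi L_e\Pi\big].
\]

\subsection{One round of the process}

\begin{lemma}\label{lem:T}
The map $\cT$ sends $\cS$ into $\cS$, and $\tr(Q'\,\cT(Q))=\tr(Q\,\cT(Q'))$ for $Q,Q'\in\cS$. Moreover,
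\begin{equation}\label{eq:key}
\cT(\Pi)\preceq r\Pi-\frac{\delta\theta}2\Lambda_\perp\preceq\Big(r-\frac\gamma2\Big)\Pi .
\end{equation}
\end{lemma}
\begin{proof}
Both terms of $\cT(Q)$ lie in $\cS$. The expression
\[
\tr(Q'\,\cT(Q))=\tr(Q'\avgW Q\avgW)+2\delta^2\,\E\big[(\bb_e^\top Q\bb_e)(\bb_e^\top Q'\bb_e)\big]
\]
is symmetric in $Q$ and $Q'$. From $\Lambda^2\preceq2\Lambda$ and $\bb_e^\top\Pi\bb_e\le2$ we get
\[
\cT(\Pi)\preceq\Pi-2\delta\Lambda_\perp+2\delta^2\Lambda_\perp+4\delta^2\Lambda_\perp .
\]
Next, $1-r\le2\delta\nu_2+\gamma=\delta(2-\theta)\nu_3$, so $\Pi\preceq r\Pi+\delta(2-\theta)\Lambda_\perp$. Together these give $\cT(\Pi)\preceq r\Pi-\delta(\theta-6\delta)\Lambda_\perp$. To finish, use $6\delta\le\theta/2$ and $\delta\theta\Lambda_\perp\succeq\gamma\Pi$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\by=a\ff+\bz$ with $\bz=\Pi\bz$, and write $\rho^{-1}(I-\delta L_e)\by=a'\ff+\bz'$ with $\bz'=\Pi\bz'$. Then $\E a'=a$, and for all $Q\in\cS$,
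\begin{align}
\E(a'-a)^2&\le\frac{\delta^2\Gamma^2}{\rho^2n^2}\big(n\nu_2a^2+\bz^\top\Lambda\bz\big),\label{eq:a}\\
\rho^2\,\E[\bz'^\top Q\bz']&\le\bz^\top\cT(Q)\bz+2\delta^2a^2\,\E\big[(\nabla_e\ff)^2\,\bb_e^\top Q\bb_e\big],\label{eq:Q}\\
\rho^2\,\E\|\bz'\|^2&\le r\|\bz\|^2-\frac{\delta\theta}2\,\bz^\top\Lambda\bz+4\delta^2\nu_2na^2 .\label{eq:z}
\end{align}
\end{lemma}
\begin{proof}
We have $\rho a'=a-\frac\delta n(\nabla_e\ff)(\nabla_e\by)$, whose mean is $a-\frac\delta n\ff^\top\Lambda\by=\rho a$. Its variance is at most $\delta^2n^{-2}\Gamma^2\,\E(\nabla_e\by)^2$, and $\E(\nabla_e\by)^2=\by^\top\Lambda\by=n\nu_2a^2+\bz^\top\Lambda\bz$. This gives~\eqref{eq:a}.

Next, $\rho\bz'=\avgW\bz-\delta\,\Pi(L_e-\Lambda)\by$, and the second term is the centered version of $-\delta(\nabla_e\by)\Pi\bb_e$. Bounding a variance by a second moment,
\[
\rho^2\,\E[\bz'^\top Q\bz']\le\bz^\top\avgW Q\avgW\bz+\delta^2\,\E\big[(\nabla_e\by)^2\,\bb_e^\top Q\bb_e\big].
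\]
Now~\eqref{eq:Q} follows from $(\nabla_e\by)^2\le2(\nabla_e\bz)^2+2a^2(\nabla_e\ff)^2$. For~\eqref{eq:z}, take $Q=\Pi$ and use~\eqref{eq:key}, $\bb_e^\top\Pi\bb_e\le2$ and $\E(\nabla_e\ff)^2=n\nu_2$.
\end{proof}

\subsection{A Lyapunov function for each node}

Let $\bh_u=\Pi\bone_u$, so that $\langle\bh_u,\bz\rangle=\bz_u$ whenever $\bz=\Pi\bz$. Define
\[
Q_u=\sum_{k\ge0}r^{-k-1}\,\cT^k(\bh_u\bh_u^\top),\qquad
\sigma_u^2=2\delta^2\,\E\big[(\nabla_e\ff)^2\,\bb_e^\top Q_u\bb_e\big],\qquad
\Phi_u(\bz)=\bz^\top Q_u\bz .
\]

\begin{lemma}\label{lem:lyap}
The series converges, $Q_u\in\cS$, and $\sum_uQ_u\preceq(2/\gamma)\Pi$. The numbers $\sigma_u$ satisfy~\eqref{eq:sigma}. In the notation of Lemma~\ref{lem:step},
\begin{equation}\label{eq:drift}
\E\,\Phi_u(\bz')\le(1-\gamma)\Phi_u(\bz)-\rho^{-2}\big(\bz_u^2-\sigma_u^2a^2\big).
\end{equation}
\end{lemma}
\begin{proof}
As $\cT$ is linear and preserves $\cS$, it is monotone on $\cS$. So~\eqref{eq:key} gives $\cT^k(\Pi)\preceq(r-\gamma/2)^k\Pi$. All terms of the series lie in $\cS$, and $\sum_u\bh_u\bh_u^\top=\Pi$. Hence the series converges, and
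\[
\sum_uQ_u\preceq\sum_{k\ge0}r^{-k-1}(r-\gamma/2)^k\,\Pi=\frac2\gamma\Pi .
\]
It follows that $\sum_u\sigma_u^2\le2\delta^2\cdot(4/\gamma)\cdot n\nu_2=8\delta n\lambda_2/g$.

Shifting the index in the series gives $\cT(Q_u)=rQ_u-\bh_u\bh_u^\top$. Substituting this in~\eqref{eq:Q} proves~\eqref{eq:drift}. Taking traces instead, and using Lemma~\ref{lem:T},
\[
r\tr Q_u-\|\bh_u\|^2=\tr(\Pi\,\cT(Q_u))=\tr(Q_u\,\cT(\Pi))\le r\tr Q_u-\frac{\delta\theta}2\tr(Q_u\Lambda).
\]
Since $\|\bh_u\|\le1$, we obtain $\E[\bb_e^\top Q_u\bb_e]=\tr(Q_u\Lambda)\le2/(\delta\theta)$. Therefore $\sigma_u^2\le4\delta\Gamma^2/\theta$.
\end{proof}

\subsection*{Wrapping up: Proof of Theorem~\ref{thm:local}}

Write $t\wedge\zeta=\min\{t,\zeta\}$. For $s<\zeta$ we have $a_s^2\le\frac94a_0^2$.

\medskip\noindent\emph{Part (i).}
Sum~\eqref{eq:z} over $s<t\wedge\zeta$. Since $r\le\rho^2\le1$, the norms telescope, and
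\[
\frac{\delta\theta}2\,\E\sum_{s<t\wedge\zeta}\bz^{(s)\top}\Lambda\bz^{(s)}\le\|\bz^{(0)}\|^2+9\delta^2\nu_2na_0^2\,t\le na_0^2\,(1+9\delta^2\nu_2t).
\]
The stopped sequence $a_{t\wedge\zeta}$ is a martingale. By~\eqref{eq:a}, $\rho^{-2}\le\frac{36}{25}$ and $\delta/\theta\le\frac1{12}$,
\[
\E(a_{t\wedge\zeta}-a_0)^2\le\frac{\delta^2\Gamma^2a_0^2}{\rho^2n}\Big(\frac94\nu_2t+\frac2{\delta\theta}+\frac{18\delta}\theta\nu_2t\Big)
\le\frac{36}{25}\cdot\frac{\Gamma^2a_0^2}n\Big(\frac16+\frac{15}4\delta^2\nu_2t\Big).
\]
Chebyshev's inequality gives $\Pr[\zeta\le t]\le\Gamma^2(1+22\delta^2\nu_2t)/n=\phi(t)$.

\medskip\noindent\emph{Part (ii).}
Let
\[
\kappa=\frac{a_0^2\ff_u^2}{16\gamma\rho^2},\qquad U_s=\Phi_u(\bz^{(s)})+\kappa\ \ge\ \kappa .
\]
For $s<\zeta$, the hypothesis $\sigma_u\le|\ff_u|/24$ gives $\rho^{-2}\sigma_u^2a_s^2\le\gamma\kappa/16\le\gamma U_s/16$. If $s$ is bad for $u$, then also $\rho^{-2}(\bz_u^{(s)})^2\ge\gamma\kappa$. Hence, by~\eqref{eq:drift}, for $s<\zeta$,
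\[
\E[U_{s+1}\mid e_1,\dots,e_s]\le
\begin{cases}
(1-\gamma+\gamma/16)\,U_s&\text{if $s$ is bad for $u$,}\\
(1+\gamma/16)\,U_s&\text{otherwise.}
\end{cases}
\]
Whether $s$ is bad is determined by $e_1,\dots,e_s$. So $U_{t\wedge\zeta}\exp\big(\gamma N_t-\gamma(t\wedge\zeta)/16\big)$ is a supermartingale. Moreover $\Phi_u(\bz^{(0)})\le(2/\gamma)na_0^2$, so
\[
\E\exp\big(\gamma(N_t-t/16)\big)\le\frac{U_0}\kappa\le1+\frac{32n}{\ff_u^2}\le\frac{33n}{\eps^2}.
\]
By Markov's inequality, the probability in (ii) is at most $33n\eps^{-2}(\eps/n)^{10}\le n^{-3}$. \qed

\section{Proofs for Section~\ref{sec:protocol}}\label{app:main}

Let $\ell=\log(nK/\eps)$ and
\[
T_0=\Big\lceil\frac{n\log n}\omega\Big\rceil,\qquad T_1=\lceil\Delta nK\rceil,\qquad
T_2=\Big\lceil\frac{4T_1}\theta+\frac{14\ell}\gamma\Big\rceil,\qquad T_u=\Big\lceil\frac{2R}{\pi_u}\Big\rceil\le T .
\]
If $C$ is large enough, then $R\ge K$, $T_0\le T_1\le T_2\le T$, and
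\begin{equation}\label{eq:R}
\frac{4\Delta}n\Big(T_2+\frac{10\ell}\gamma\Big)+3\log n<\frac R4 .
\end{equation}
A binomial variable $X$ with mean $\mu$ satisfies $\Pr[X\le\mu/2]\le e^{-\mu/8}$, and $\Pr[X\ge2\mu']\le e^{-\mu'/3}$ for $\mu'\ge\mu$. Since $K\ge18\Delta\log n/\omega$, each of the following therefore holds for all nodes $u$ with probability at least $1-n^{-2}$:
\begin{enumerate}
\item[(E1)] $u$ is active at most $K$ times in the first $T_0$ rounds (the mean is at most $K/2$);
\item[(E2)] $u$ is active at least $K$ times in the first $T_1$ rounds (the mean is at least $2K$);
\item[(E3)] $u$ is active at least $R$ times in the first $T_u$ rounds (the mean is at least $2R$);
\item[(E4)] $u$ is active at most $6\Delta^2R$ times in the first $T$ rounds (the mean is at most $3\Delta^2R$).
\end{enumerate}
Events (E3) and (E4) give part (i) of Theorem~\ref{thm:main}.

From now on we analyze the execution in which all draws after round $T_1$ are replaced by $0$. On (E2) it coincides with the true execution. It satisfies
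\[
\bx^{(0)}=\mathbf 0,\qquad\bx^{(t)}=W_t\bx^{(t-1)}+\xi_t\bb_{e_t},
\]
where $\xi_t$ is the difference of the two draws in round $t$. Thus $\bx^{(t)}\perp\bone$ for all $t$, and we use the notation~\eqref{eq:decomp}. After round $T_1$ the process is \avg$(\delta)$.

\subsection{Seeding leaves a signal}

\begin{lemma}\label{lem:signal}
$\Pr\big[|a_{T_2}|<1/(2n^4)\big]\le\phi(T_2)+3n^{-2}$.
\end{lemma}
\begin{proof}
Let $\bpsi_s=W_{s+1}W_{s+2}\cdots W_{T_2}\ff$. As the $W_t$ are symmetric,
\begin{equation}\label{eq:dual}
n\rho^{T_2}a_{T_2}=\langle\ff,\bx^{(T_2)}\rangle=\sum_{s\le T_1}\xi_s\,\nabla_{e_s}\bpsi_s .
\end{equation}
The sequence $\bpsi_{T_2},\bpsi_{T_2-1},\dots$ is \avg$(\delta)$ started from the aligned state $\ff$ and driven by the edges in reverse order. By Theorem~\ref{thm:local}(i), with probability at least $1-\phi(T_2)$ we have $\langle\bpsi_s,\ff\rangle\ge n\rho^{T_2}/2$ for all $s$. Since $\|\ff\|_1\le n$, this implies
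\begin{equation}\label{eq:psi}
\|\bpsi_s\|_\infty\ge\rho^{T_2}/2\qquad\text{for all }s\le T_2 .
\end{equation}

Call round $s$ \emph{useful} if $|\nabla_{e_s}\bpsi_s|\ge\|\bpsi_s\|_\infty/n$. Condition on $e_{s+1},\dots,e_{T_2}$, which determine $\bpsi_s$. If $\bpsi_s=\mathbf 0$, the round is useful. Otherwise, since $\bpsi_s\perp\bone$, its sorted entries contain two consecutive ones that differ by at least $\|\bpsi_s\|_\infty/n$. The cut between them has at least $\omega\bar d$ edges, and each of these makes the round useful. So round $s$ is useful with conditional probability at least $\omega\bar d/m=2\omega/n$. Revealing the edges in reverse order, the probability that no round $s\le T_0$ is useful is at most $(1-2\omega/n)^{T_0}\le n^{-2}$.

Now fix an edge sequence that satisfies (E1) and~\eqref{eq:psi} and has a useful round $s\le T_0$. By (E1), a uniform number in $[-1,1]$ is drawn in round $s$. By~\eqref{eq:dual}, $a_{T_2}$ is an affine function of this number with slope at least $1/(2n^2)$ in absolute value. Given all other draws, $|a_{T_2}|<1/(2n^4)$ thus has probability at most $n^{-2}$.
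\end{proof}

\subsection{The state becomes aligned}

Let $\tau$ be the first time $t\ge T_1$ at which $\by^{(t)}$ is aligned.

\begin{lemma}\label{lem:hit}
With probability at least $1-\phi(T_2)-4n^{-2}$, both $\tau\le T_2$ and $|a_{T_2}|\ge1/(2n^4)$.
\end{lemma}
\begin{proof}
A state that is not aligned has $na^2\le\|\bz\|^2$. Since $4\delta^2\nu_2\le\gamma/3$, inequality~\eqref{eq:z} then gives
\[
\E\|\bz'\|^2\le\rho^{-2}\Big(r-\frac\gamma2+\frac\gamma3\Big)\|\bz\|^2\le(1-\gamma)\|\bz\|^2 .
\]
There are at most $nK$ draws, and $\|W_t\|\le1$, so $\|\bx^{(T_1)}\|\le\sqrt2\,nK$. As $\rho^{-1}\le e^{2\delta\nu_2}$, we get $\|\bz^{(T_1)}\|^2\le2n^2K^2e^{4\delta\nu_2T_1}$. Also
\[
\gamma(T_2-T_1)\ge(4\delta\nu_3-\gamma)T_1+14\ell\ge4\delta\nu_2T_1+14\ell .
\]
Therefore
\[
\E\big[\|\bz^{(T_2)}\|^2\,\mathbb{I}\{\tau>T_2\}\big]\le(1-\gamma)^{T_2-T_1}\cdot2n^2K^2e^{4\delta\nu_2T_1}\le2n^{-12}.
\]
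If $\tau>T_2$ and $|a_{T_2}|\ge1/(2n^4)$, then $\|\bz^{(T_2)}\|^2\ge na_{T_2}^2\ge1/(4n^7)$. By Markov's inequality this event has probability at most $8n^{-5}\le n^{-2}$. Now apply Lemma~\ref{lem:signal}.
\end{proof}

\subsection*{Wrapping up: Proof of Theorem~\ref{thm:main}}

The time $\tau$ is a stopping time. Given the history up to $\tau$, the subsequent process is \avg$(\delta)$ from an aligned state, so Theorem~\ref{thm:local} applies with $a_\tau$ in place of $a_0$. Let $s=\sgn(a_\tau)$. By part (i) of that theorem, except with probability $\phi(T)$,
\begin{equation}\label{eq:persist}
|a_t-a_\tau|\le|a_\tau|/2\qquad\text{for all }t\in[\tau,\tau+T].
\end{equation}

Fix $u$ with $|\ff_u|\ge\max\{\eps,24\sigma_u\}$. Let $I_t=1$ if $t<\tau$, or if $t-\tau$ is bad for $u$ in the process restarted at $\tau$. Otherwise let $I_t=0$. By Theorem~\ref{thm:local}(ii), except with probability $n^{-3}$, on the event $\tau\le T_2$ we have
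\begin{equation}\label{eq:risky}
\sum_{t<T_u}I_t\le T_2+\frac{T_u}{16}+\frac{10\ell}\gamma .
\end{equation}
Let $Y=\sum_{t<T_u}I_t\,\mathbb{I}\{u\in e_{t+1}\}$. The indicator $I_t$ is determined by the first $t$ rounds, and $e_{t+1}$ is independent of them. So the conditional expectation of $\exp(I_t\,\mathbb{I}\{u\in e_{t+1}\})$ is $1+(\mathrm e-1)\pi_uI_t\le\exp((\mathrm e-1)\pi_uI_t)$. It follows that
\[
\E\exp\Big(Y-(\mathrm e-1)\pi_u\sum_{t<T_u}I_t\Big)\le1 .
\]
Hence, except with probability $n^{-3}$, we have $Y\le(\mathrm e-1)\pi_u\sum_{t<T_u}I_t+3\log n$. Combining this with~\eqref{eq:risky}, $\pi_uT_u\le2R+1$, $\pi_u\le2\Delta/n$ and~\eqref{eq:R},
\[
Y\le\frac{(\mathrm e-1)(2R+1)}{16}+\frac{4\Delta}n\Big(T_2+\frac{10\ell}\gamma\Big)+3\log n<\frac R4+\frac R4=\frac R2 .
\]

By (E3), node $u$ casts its $R$ votes in rounds $t+1\le T_u$. The vote in round $t+1$ is $\sgn\bx_u^{(t)}$. If $I_t=0$, then~\eqref{eq:persist} gives $|a_t\ff_u|\ge|a_\tau\ff_u|/2$ and $|\bz_u^{(t)}|<|a_\tau\ff_u|/4$, so this vote equals $s\cdot\sgn(\ff_u)$. Thus at most $Y<R/2$ votes differ from $s\cdot\sgn(\ff_u)$, and $u$ outputs this label.

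A union bound over the nodes, (E1)--(E4), Lemma~\ref{lem:hit} and~\eqref{eq:persist} gives failure probability at most $2\phi(T)+\bigO(n^{-2})$, which is of the stated form. The last sentence of the theorem follows from~\eqref{eq:sigma}. \qed

\begin{proof}[Proof of Remark~\ref{rem:bits}]
Couple the rounded and the exact executions through the same edges and draws. The matrices $W_t$ do not increase the $\ell_\infty$ norm, so the two states differ by at most $3T2^{-B}$ in every coordinate up to round $T$. On the event of success above, $|a_\tau|\ge\frac23|a_{T_2}|\ge1/(3n^4)$. So every vote with $I_t=0$ is the sign of a number of absolute value at least $\rho^T\eps/(12n^4)$. Since $\rho^{-T}=\exp(\bigO(\delta\lambda_2\Delta R))$, the stated $B$ preserves all these votes. Exact values never exceed $\sqrt2\,nK$, so $\bigO(B)$ bits per number suffice.
\end{proof}

\section{Proofs for Section~\ref{sec:graphs}}\label{app:graphs}

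\begin{lemma}[Edge connectivity]\label{lem:omega}
We always have $\omega\ge\lambda_2/2$. If $\|\ff-\bchi\|^2\le n/16$, then $\omega\ge\min\{\lambda_3/2,\ n\lambda_2/16\}$.
\end{lemma}
\begin{proof}
Let $1\le|S|\le n/2$. Then $|E(S,V\setminus S)|/\bar d=\bone_S^\top\lapl\bone_S\ge\lambda_2|S|(1-|S|/n)\ge\lambda_2|S|/2$. This proves the first claim, and the second for $|S|>n/8$. If $|S|\le n/8$, then $|\langle\ff,\bone_S\rangle|\le|S|+\sqrt{n|S|}/4$, so $\langle\ff,\bone_S\rangle^2/n\le3|S|/8$. Hence $\|\Pi\bone_S\|^2\ge|S|(1-\frac18-\frac38)$, and $\bone_S^\top\lapl\bone_S\ge\lambda_3/2$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:regular}}

Here $\ff=\bchi$, $\Gamma=2$ and $\Delta=1$. Since $n\lambda_2=2nb/d\ge2$ and $\lambda_3\le2$, Lemma~\ref{lem:omega} gives $\omega\ge\lambda_3/16$. Take $\eps=1$, $\delta=10^{-4}\theta$ and $K=\lceil288\log n/\lambda_3\rceil$. Then $\delta\le\theta/96^2$, so Theorem~\ref{thm:main}(ii) covers all nodes.

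As $\lambda_3>2/n$, we have $\log(nK)=\bigO(\log n)$. So we may take
\[
R=\bigO\Big(\frac{\log n}g+\frac{\lambda_3\log n}{g^2}\Big)=\bigO\Big(\frac{\lambda_3\log n}{g^2}\Big).
\]
Then $\delta^2\lambda_2R=\bigO(\log n)$, which gives the failure probability.

Given only $g_0$, we use $\theta\ge g_0/2$ and $\lambda_3\ge\max\{g_0,2/n\}$. Take $\delta=10^{-4}g_0/2$, $K=\Theta(\min\{1/g_0,n\}\log n)$ and $R=\Theta(g_0^{-2}\log n)$. The same argument applies. \qed

\subsection{Proof of Corollary~\ref{cor:almost}}

By the Courant--Fischer theorem, the eigenvalues of $\lapl$ and of $D^{-1/2}LD^{-1/2}$ agree up to a factor $\Delta$. So $\lambda_3=\Theta(1)$. Let $\varphi=2m_{1,2}/m=o(1)$. Then $\lambda_2\le\bchi^\top\lapl\bchi/n=\varphi$, so $g=\Theta(1)$ and $\theta=1-o(1)$.

Write $\bchi=c\,\ff+\bw$ with $\bw=\Pi\bw$, choosing the sign of $\ff$ so that $c\ge0$. Then $\lambda_3\|\bw\|^2\le\varphi n$, so $c=1-o(1)$ and
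\[
\|\ff-\bchi\|^2=2n(1-c)\le2n(1-c^2)=2\|\bw\|^2=\bigO(\varphi n).
\]
To bound $\Gamma$, apply the stochastic matrix $e^{-t\lapl}$ to $\bchi$. This gives $c\,e^{-\lambda_2t}\|\ff\|_\infty\le1+e^{-\lambda_3t}\sqrt n$. With $t=\log n/(2\lambda_3)$ we obtain $\Gamma\le2\|\ff\|_\infty\le(4/c)\,n^{\lambda_2/(2\lambda_3)}=n^{o(1)}$.

Take $\delta=1/24$ and $\eps=1/2$. Since $G$ is connected, $\lambda_2\ge n^{-\bigO(1)}$. By Lemma~\ref{lem:omega} we may take $K$ and $R$ of order $(1+\frac1{n\lambda_2})\log n$. Then $\lambda_2R=\bigO(\log n)$, and the failure probability in Theorem~\ref{thm:main} is $n^{-1+o(1)}$. Every node with $|\ff_u-\bchi_u|\le1/2$ and $\sigma_u\le1/48$ outputs $s\bchi_u$. By~\eqref{eq:sigma}, the number of other nodes is at most $4\|\ff-\bchi\|^2+48^2\cdot8\delta n\lambda_2/g=\bigO(\varphi n)$. \qed

\subsection{Proof of Corollary~\ref{cor:sbm}(i)}

Let $d=n(p+q)/2$ and $\eta=\sqrt{\log n/(\vartheta^2d)}$. Then $\eta\le\sqrt{2/C_0}$ is a small constant or less, $d\ge\frac12C_0\log n$, and $\sqrt{d\log n}=\eta\vartheta d$. Constants in $\bigO(\cdot)$ below do not depend on $C_0$. The following lemma is a standard leave-one-out estimate in the manner of~\cite{AFWZ20,DLS21}.

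\begin{lemma}\label{lem:loo}
With probability $1-\bigO(n^{-2})$, all degrees are $(1+\bigO(\eta))d$, the matrix $L$ has eigenvalues $\mu_2=(1-\vartheta)d+\bigO(\eta\vartheta d)$ and $\mu_3=d+\bigO(\eta\vartheta d)$, and $\|\ff-\bchi\|_\infty=\bigO(\eta)$ for a suitable sign of $\ff$.
\end{lemma}
\begin{proof}
We have $\bar L:=\E L=dI-\frac dn(\bone\bone^\top+\vartheta\bchi\bchi^\top)$. On $\bone^\perp$ it has the eigenvalue $(1-\vartheta)d$, with eigenvector $\bchi$, and otherwise only the eigenvalue $d$. Let $X_{uv}=A_{uv}-\E A_{uv}$, so that $L-\bar L=\sum_{u<v}X_{uv}L_{\{u,v\}}$. Let $L^{(u)}$ be obtained from $L$ by deleting from this sum the terms that involve $u$.

The matrix Bernstein inequality~\cite{Tro12} states that a sum of independent centered symmetric $n\times n$ matrices $Z_i$, with $\|Z_i\|\le M$ and $\|\sum\E Z_i^2\|\le v$, has norm at least $x$ with probability at most $2n\exp(-x^2/(2v+2Mx/3))$. Here $M=2$ and $v=2d$. So with probability $1-\bigO(n^{-2})$, $L$ and all the $L^{(u)}$ are within $\bigO(\eta\vartheta d)$ of $\bar L$ in norm.

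Weyl's inequality gives the claim on $\mu_2$ and $\mu_3$. Let $\ff$ and $\ff^{(u)}$ be the bottom eigenvectors of $L$ and $L^{(u)}$ on $\bone^\perp$, of norm $\sqrt n$ and with nonnegative inner product with $\bchi$. By the Davis--Kahan theorem, both are within $\bigO(\eta\sqrt n)$ of $\bchi$ in $\ell_2$.

The vector $\ff^{(u)}$ is independent of $(X_{uv})_v$. By the scalar Bernstein inequality, with probability $1-\bigO(n^{-2})$, for all $u$,
\[
\Big|\sum_vX_{uv}\Big|=\bigO(\eta\vartheta d),\qquad
\Big|\sum_vX_{uv}\ff^{(u)}_v\Big|=\bigO(\eta\vartheta d)\,\|\ff^{(u)}\|_\infty,\qquad
\sum_vX_{uv}^2\le d_u+d\le3d .
\]
The first bound gives the claim on the degrees. The vector $(L-L^{(u)})\ff^{(u)}$ has entry $\sum_vX_{uv}(\ff_u^{(u)}-\ff_v^{(u)})$ at $u$, and entry $X_{uv}(\ff_v^{(u)}-\ff_u^{(u)})$ at $v\ne u$. So its norm is $\bigO(\eta\vartheta d)\|\ff^{(u)}\|_\infty$. The eigenvalue of $\ff^{(u)}$ is at distance at least $\vartheta d/2$ from $\mu_3,\mu_4,\dots$. Applying Davis--Kahan again,
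\[
\|\ff-\ff^{(u)}\|=\bigO(\eta)\|\ff^{(u)}\|_\infty,\qquad\text{and hence}\qquad\|\ff^{(u)}\|_\infty\le2\|\ff\|_\infty .
\]
By the three bounds above and the Cauchy--Schwarz inequality,
\[
((L-\bar L)\ff)_u=\ff_u\sum_vX_{uv}-\sum_vX_{uv}\ff_v^{(u)}-\sum_vX_{uv}(\ff_v-\ff_v^{(u)})=\bigO(\eta\vartheta d)\|\ff\|_\infty .
\]
Row $u$ of $L\ff=\mu_2\ff$ now reads
\[
(d-\mu_2)\ff_u=\vartheta d\,\bchi_u\frac{\langle\bchi,\ff\rangle}n+\bigO(\eta\vartheta d)\|\ff\|_\infty .
\]
Thus $\ff_u=\bchi_u+\bigO(\eta)(1+\|\ff\|_\infty)$ for all $u$. This gives first $\|\ff\|_\infty\le2$, and then the claim.
\end{proof}

For large $C_0$, the lemma gives $\|\ff-\bchi\|_\infty\le1/4$, $\Gamma\le5/2$, $\Delta\le2$, $\lambda_3=\Theta(1)$ and $g=\Theta(\vartheta)$. Since $n^2q\ge np\ge d$, a Chernoff bound gives $m_{1,2}\ge n^2q/8$ with probability $1-n^{-2}$. Every cut edge has $|\nabla_e\ff|\ge1$, so
\[
n\lambda_2=\ff^\top\lapl\ff\ge\frac{m_{1,2}}{\bar d}\ge\frac{n^2q/8}{2np}\ge\frac1{16}.
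\]
In particular $G$ is connected, and $\omega=\Omega(1)$ by Lemma~\ref{lem:omega}. Apply Theorem~\ref{thm:main} with $\eps=3/4$, $\delta$ a small constant times $\vartheta$, $K=\Theta(\log n)$ and $R=\Theta(\vartheta^{-2}\log n)$. \qed

\subsection{Proof of Corollary~\ref{cor:sbm}(ii)}

We use the following results on the unnormalized Laplacian, whose eigenvalues we again denote by $\mu_i$.

\begin{fact}[{\cite[Sections 3.2 and 3.3]{DLS21}}]
Let $p=\alpha\log n/n$ and $q=\beta\log n/n$ with $\sqrt\alpha-\sqrt\beta>\sqrt2$. There is $c=c(\alpha,\beta)>0$ such that, with probability $1-o(1)$,
\[
\mu_2=(\beta+o(1))\log n,\qquad\min\{\mu_3,d_{\min}\}\ge(\beta+c)\log n,
\]
and, for a suitable sign of $\ff$,
\[
\|\ff-(D-\mu_2I)^{-1}A\bchi\|_\infty=o(1),\qquad\min_u\bchi_u\ff_u\ge c .
\]
\end{fact}

A Chernoff bound gives $d_{\max}=\bigO(\log n)$. Hence $\Delta=\bigO(1)$, and $\lambda_2$, $g$ and $\theta$ are $\Theta(1)$. Also $\omega\ge\lambda_2/2=\Omega(1)$ and $\|\ff\|_\infty\le d_{\max}/(d_{\min}-\mu_2)+o(1)=\bigO(1)$. Apply Theorem~\ref{thm:main} with $\eps=\min\{c,1\}$, a small constant $\delta$, and $K,R=\Theta(\log n)$. \qed

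\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Since $\sum_u\pi_u=2$, each community contains a set $S$ of at least $n/4$ nodes with $\pi_u\le8/n$. Let $Z$ count the nodes of $S$ that are never active in the first $t$ rounds. For $n\ge16$,
\[
\E Z=\sum_{u\in S}(1-\pi_u)^t\ge\frac n4\,e^{-16t/n}\ge\frac{\sqrt n}4 .
\]
Let $\pi_{uv}$ be the probability that $\{u,v\}$ is the active edge. The indicators of two distinct nodes $u,v$ have covariance
\[
(1-\pi_u-\pi_v+\pi_{uv})^t-(1-\pi_u)^t(1-\pi_v)^t\le t\,\pi_{uv}(1-\pi_u)^{t-1}.
\]
Summing gives $\operatorname{Var}Z\le(1+16t/n)\,\E Z=\bigO(\log n)\,\E Z$. So with probability $1-o(1)$, each community has at least $\sqrt n/8$ nodes that were never active. Given the edge sequence, the labels of these nodes are independent and identically distributed. They agree with $\bchi$ or with $-\bchi$ with probability at most $2\cdot4^{-\sqrt n/8}$.
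\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
If $\vartheta>1/3$, the claim follows from part (i). So assume $\vartheta\le1/3$, that is, $q\ge(p+q)/3$. Let $t^*=\lfloor n\log n/(1000\vartheta^2)\rfloor$, and suppose that a protocol succeeds with probability at least $1/2$ after $t\le t^*$ rounds. By anonymity, this probability is the same for every balanced partition.

Let $\mu=2t^*/\E m$. Since $\E m\ge(p+q)n^2/8$, we have $\mu\le16t^*/((p+q)n^2)$, which is at most $1/2$ by the hypothesis on $p$ and $q$. Show an observer an independent $\mathrm{Poisson}(\mu)$ number of copies of each edge of $G$. With probability $1-o(1)$ there are at least $t^*$ copies. Given $G$ and their number, the copies in random order are independent uniform edges. So the observer can simulate the protocol and recover $\pm\bchi$ with probability at least $1/2-o(1)$.

Given the partition, the counts seen for different pairs of nodes are independent. A count is nonzero with probability $p'=p(1-e^{-\mu})$ inside a community, and $q'=q(1-e^{-\mu})$ across. Its law conditioned on being nonzero is the same in both cases. As $p'\le1/2$, the Kullback--Leibler divergence between the two laws, in either order, is at most
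\[
\frac{2(p'-q')^2}{q'}\le\frac{2\mu(p-q)^2}q\le6\mu\vartheta^2(p+q).
\]

Fix a partition $(V_1,V_2)$ and a node $u\in V_1$. Consider the $n/2$ partitions obtained by swapping $u$ with a node of $V_2$; they are distinct even up to sign. Each swap changes the law of fewer than $2n$ pairs. So the divergence of each resulting distribution from the original one is at most
\[
12n\mu\vartheta^2(p+q)\le\frac{192\,\vartheta^2t^*}n\le0.2\log n .
\]
By Fano's inequality, a uniformly random one of these partitions can be identified with probability at most $(0.2\log n+\log2)/\log(n/2)=0.2+o(1)$. This is a contradiction.
\end{proof}

\end{document}
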